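# Exact high-frequency asymptotics of the $zz$ dynamic structure factor of the square-lattice spin-½ isotropic $XY$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $zz$ spectral weight above the two-fermion continuum for the spin-½ isotropic $XY$ model on a spatially anisotropic square lattice. For weak interchain coupling, the logarithm of the weight above frequency $\Omega$ is asymptotic to $-\min_{m\ge1}[2m\ln(J/J_\perp)+\Omega^2/(2mJ^2)]$ in every window of wave vectors. At zero temperature we prove this through any fixed number of the Gaussian branches. At nonzero temperature it holds uniformly up to infinite frequency, where it gives an exponential tail with rate $2\sqrt{\ln(J/J_\perp)}/J$.

---

Scattering and absorption experiments on quasi-one-dimensional magnets probe how the dynamics of a single chain is changed by its neighbours. The spin-½ isotropic $XY$ model is a natural setting for this question. For one chain, the $zz$ dynamic structure factor is a two-fermion continuum which ends at $\omega=2J$ [1]. For coupled chains, Derzhko and Krokhmalskii [2] calculated $S_{zz}(\mathbf k,\omega)$ by the two-dimensional Jordan–Wigner transformation, with the phase factors treated in mean field. Their formula is again a two-fermion continuum, now ending at $2\sqrt{J^2+J_\perp^2}$. They asked what the neglected interaction between the fermions changes.

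The aim of this paper is to answer that question above the continuum, without approximation. Locality forces spectral functions to decay at least exponentially in frequency [3], and exponential decay is conjectured to be typical in two dimensions [4]. At infinite temperature, the corresponding lower bounds on operator growth were proved by Bouch for a special model [5], by Cao for the Ising model [6], and by Shiraishi and Tasaki for the $XY$ and $XYZ$ models [7]. These bounds give the order of growth only, and Cao singles out the value of the decay constant as a harder problem. We obtain its leading asymptotics, together with the line shape leading up to the exponential tail, with wave-vector resolution and away from infinite temperature. To our knowledge these results are new.

We consider the Hamiltonian
$$
H=\sum_{\mathbf r\in\mathbb Z^2}\Big[J\big(s^x_{\mathbf r}s^x_{\mathbf r+\mathbf e_1}+s^y_{\mathbf r}s^y_{\mathbf r+\mathbf e_1}\big)+J_\perp\big(s^x_{\mathbf r}s^x_{\mathbf r+\mathbf e_2}+s^y_{\mathbf r}s^y_{\mathbf r+\mathbf e_2}\big)\Big],\tag{1}
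$$
and put $J=1$, $\epsilon=J_\perp\in(0,1]$ and $\Lambda=\ln(1/\epsilon)$. Averages refer to any thermodynamic limit of the Gibbs states at inverse temperature $\beta$ on square tori of even side. For $\beta=\infty$, the limit $\beta\to\infty$ is taken first. The structure factor is the positive measure $dS=S_{zz}(\mathbf k,\omega)\,d^2k\,d\omega/(2\pi)^3$ defined by
$$
\langle s^z_0(t)s^z_{\mathbf r}\rangle=\int e^{i\mathbf k\cdot\mathbf r-i\omega t}\,dS .\tag{2}
$$
It is even in $\mathbf k$ and obeys detailed balance, $dS(\mathbf k,-\omega)=e^{-\beta\omega}dS(\mathbf k,\omega)$. Fix any nonempty open subset $K$ of the Brillouin zone $\mathbb T^2$ and define
$$
W(\Omega)=S\big(K\times[\Omega,\infty)\big),\qquad \Phi(\Omega)=\min_{m=1,2,\dots}\Big(2m\Lambda+\frac{\Omega^2}{2m}\Big).\tag{3}
$$

**Theorem.** *Fix $\beta$, $K$ and $\Omega_0>2$.*

*(a) For $0\le\beta\le\infty$ and any fixed $x_0$, as $\epsilon\to0$,*
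$$
\ln W(\Omega)=-(1+o(1))\,\Phi(\Omega)\tag{4}
$$
*uniformly for $\Omega_0\le\Omega\le x_0\sqrt\Lambda$.*

*(b) For $\beta<\infty$, Eq. (4) holds uniformly for all $\Omega\ge\Omega_0$. For small $\epsilon$, the rate $\gamma=\liminf_{\Omega\to\infty}[-\Omega^{-1}\ln W(\Omega)]$ satisfies*
$$
2\sqrt\Lambda-C\le\gamma\le2\sqrt\Lambda+C\ln\Lambda .\tag{5}
$$
*The upper bounds on $W$ contained in these statements also hold for $\beta=\infty$.*

*(c) For $\beta<\infty$ and every $0<\epsilon\le1$, there is $C_\epsilon$ such that $e^{-C_\epsilon\Omega}\le W(\Omega)\le e^{-\Omega/4}$ for large $\Omega$.*

The proof runs as follows. We bound each order in $\epsilon$ of the evolved spin from above, Eq. (12). We then show that one of its coefficients saturates this bound, Eq. (16). Three inequalities, (17), (19) and (21), convert such a coefficient into spectral weight in $K$. Constants $C,c>0$ may change from line to line. They may depend on $\beta$, $K$ and the parameter $\kappa$ below, and other dependences are indicated.

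Let $X,Y,Z$ be the Pauli matrices, and call a finite product of them a *string*. The *terms* of $H$ are the strings $XX$ and $YY$ on the bonds. Write $\mathcal L=[H,\cdot\,]=\mathcal L_0+\epsilon\mathcal V$. A term that anticommutes with a string turns it into another string, with an amplitude of modulus $\frac12$ (horizontal bond) or $\frac\epsilon2$ (vertical bond). Put
$$
A=s^z_0,\qquad A(z)=e^{z\mathcal L}A=\sum_{j\ge0}\epsilon^jA_j(z),
$$
at first as formal series. Real time corresponds to $z=it$. If $\Psi$ is the vector representing the state, then $\|B\Psi\|^2=\langle B^\dagger B\rangle$ and $\|F(\mathcal L)A\Psi\|^2=\int|F(\omega)|^2dS$.

For a finite set of sites, or for the support of a string $P$, let $\ell$ be the least size of a connected set containing both it and the origin. For $B=\sum_PB_PP$ define
$$
\|B\|_\kappa=\sum_P|B_P|\,e^{\kappa\ell(P)} .
$$
This norm is submultiplicative and dominates the operator norm $\|B\|$. A string on $n$ sites meets at most $8n$ terms. Hence, for a Pauli matrix $\sigma$ at the origin,
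$$
\|\mathcal L^n\sigma\|_\kappa\le e^{\kappa(n+1)}4^nn!,\qquad \|e^{z\mathcal L}\sigma\|\le2\quad(|z|\le\tfrac18).\tag{6}
$$
In particular $\int e^{\pm\omega/4}dS\le1$, which gives the upper bound in (c).

We begin with a single chain. Its terms form two families. On the bond $(i,i+1)$, let $h_i$ be $XX$ for even $i$ and $YY$ for odd $i$, and let $h_i'$ be the other term. Then $h_i$ anticommutes with $h_{i\pm1}$ and commutes with every other term of the chain, and likewise for $h_i'$.

Suppose that a string $P$ anticommutes with exactly one member of a family, which we renumber as $h_0$. Its evolution under this family is a walk on Young diagrams (cf. the appendix of Ref. [6]). To a diagram $\lambda$ assign the operator $P_\lambda$ obtained by adding its boxes one at a time, multiplying on the left by $h_i$ for a box on the diagonal $i$. The order is immaterial, because two boxes that can be added simultaneously lie at least two diagonals apart.

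If $n_i$ counts the boxes on the diagonal $i$, then $\delta_{i0}+n_{i-1}+n_{i+1}-2n_i$ equals $1$ when a box can be added there, $-1$ when one can be removed, and $0$ otherwise. Thus $h_i$ anticommutes with $P_\lambda$ precisely in the first two cases. The family therefore acts as $\frac12\mathcal N$, where $\mathcal N=U_++U_-$ and $U_\pm$ adds or removes a box in all possible ways.

Let $f_\lambda$ be the number of standard tableaux of shape $\lambda$, and put $p_\lambda(s)=f_\lambda s^{|\lambda|}/|\lambda|!$. The relation $[U_-,U_+]=1$ and the standard tableau identities [8] give
$$
e^{s\mathcal N}\emptyset=e^{s^2/2}\sum_\lambda p_\lambda(s)\,\lambda,\qquad \sum_\lambda p_\lambda(s)=e^{s+s^2/2},\qquad\sum_\lambda p_\lambda(s)p_\lambda(s')=e^{ss'}.\tag{7}
$$
Let the first row of $\lambda$ have length $a$, and let $\bar\lambda$ be the rest of the diagram. Choosing the entries of that row shows $f_\lambda\le\binom{|\lambda|}{a}f_{\bar\lambda}$, that is,
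$$
p_\lambda(s)\le\frac{s^a}{a!}\,p_{\bar\lambda}(s)\qquad(s\ge0).\tag{8}
$$
The same holds for the first column. If $d(\lambda)$ is the longer of the two, it follows that $\sum_\lambda e^{2\kappa d(\lambda)}p_\lambda(s)\le2e^{s^2/2+Cs}$.

The operator $X_0$ anticommutes with one term of each family. The string labelled by two diagrams $\lambda,\lambda'$ has $\ell\le2d(\lambda)+2d(\lambda')+1$. Taking $s=z/2$ and using $|e^{s^2/2}|\,e^{|s|^2/2}=e^{(\operatorname{Re}s)^2}$, we obtain
$$
\|e^{z\mathcal L_0}X_0\|_\kappa\le\exp\big[\tfrac12(\operatorname{Re}z)^2+C(1+|z|)\big],\tag{9}
$$
and the same bound for $Y_0$. The exponent matches the Gaussian $xx$ autocorrelation of the chain [9]. In contrast, $Z_0$ anticommutes with two adjacent members of each family, and every step preserves this property. Hence
$$
\|\mathcal L_0^nA\|_\kappa\le e^{\kappa(n+1)}2^n .\tag{10}
$$

We also need the Gaussian growth to occur within a bounded region. Let $\tau\ge1$, let $R\ge2\tau$ be an integer, and keep only the terms $h_i$ with $|i|<R$. This restricts $\mathcal N$ to an operator $\mathcal N_R$ on the diagrams inside the $R\times R$ square. Duhamel's formula expresses the loss through the first step out of the square. With $s'=\tau-s$, Eqs. (7) and (8) give
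$$
e^{\tau^2/2}-\langle\emptyset|e^{\tau\mathcal N_R}|\emptyset\rangle\le2\int_0^\tau\! ds\,e^{(s^2+s'^2)/2}\frac{s^R\,s'^{\,R+1}}{R!\,(R+1)!}\,e^{ss'}=\frac{2\tau^{2R+2}}{(2R+2)!}\,e^{\tau^2/2}\le\frac12e^{\tau^2/2}.
$$
Now $\langle\emptyset|e^{\tau\mathcal N_R}|\emptyset\rangle$ is the squared length of $e^{\tau\mathcal N_R/2}\emptyset$, and the square contains at most $4^R$ diagrams. For some $\lambda$, therefore,
$$
\langle\lambda|e^{\tau\mathcal N_R/2}|\emptyset\rangle\ge2^{-R-1}e^{\tau^2/4}.\tag{11}
$$

Let us pass to coupled chains. Let $v(u)=\frac14e^{u\mathcal L_0}(X_0X_{\mathbf e_2}+Y_0Y_{\mathbf e_2})$, and let $V(u)$ be the sum of its translates. The Dyson formula reads
$$
A_j(z)=\int du_1\cdots du_j\,\big[V(u_j),\dots,[V(u_1),e^{z\mathcal L_0}A]\dots\big],
$$
where $0,u_j,\dots,u_1,z$ are ordered along a straight segment. The two spins in $v$ evolve on different chains, so (9) gives $\|v(u)\|_\kappa\le\exp[(\operatorname{Re}u)^2+C(1+|u|)]$.

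At most $\ell(P)\ell(P')$ translates of a string $P'$ overlap a string $P$. Each resulting product has $\ell\le\ell(P)+\ell(P')$. Consequently
$$
\|[V(u),B]\|_{\kappa'}\le2j\,\|v(u)\|_{\kappa'+1}\,\|B\|_{\kappa'+1/j}.
$$
Apply this $j$ times, lowering the index from $\kappa+1$ to $\kappa$. The integration volume $|z|^j/j!$ compensates the factor $j^j$. Together with (10), this shows that $A_j$ is entire and that, for every fixed $\kappa$,
$$
\|A_j(z)\|_\kappa\le\exp\big[j(\operatorname{Re}z)^2+C(j+1)(1+|z|)\big].\tag{12}
$$
For small $\epsilon$, the series for $A(z)$ thus converges in the disc $|z|\le\tau_-$, where $\tau_-=\sqrt\Lambda-C$. In this disc $\|A(z)\|_{10}\le e^{C\sqrt\Lambda}$, and therefore
$$
\int e^{2\tau_-|\omega|}\,dS\le e^{C\sqrt\Lambda}.\tag{13}
$$
The series also converges near the segment $z=it$, $|t|\le\Lambda^{7/8}$. There it equals the Heisenberg evolution, which is analytic in a strip by (6) and has the same Taylor coefficients.

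Next we show that (12) is attained. Rotate the spins of the odd sublattice by $\pi$ about the $x$ axis. The Hamiltonian becomes $\tilde H$, with $XX-YY$ on each bond. Use the operator basis $X_EY_{E'}$, where $E,E'$ are finite sets of sites and all factors $X$ stand to the left. This is the basis underlying the Ginibre inequalities [10].

For a basis element $P$, the commutator $[XX,P]$ is $0$ or $2XX\,P$, and $[-YY,P]$ is $0$ or $2P\,YY$. Both $XX\,P$ and $P\,YY$ are again basis elements. Thus every term acts by a matrix with nonnegative entries. Since $Z_0=-iX_0Y_0$, all sequences of terms leading from $A$ to a given string contribute with the same phase, and any subset of them gives a lower bound. This is Cao's sign-free method [6], which we here combine with trees that can be grown in many orders, as in Ref. [5].

Take a lattice tree rooted at the origin. Put the term $XX$ on each edge leaving an even site and $YY$ on each edge leaving an odd site. Apply the terms in any order in which each edge follows its parent. A new site acquires the Pauli matrix of its incoming edge, and its outgoing edges toggle it between that matrix and $Z$. The root toggles between $Z$ and $Y$. Hence every step is allowed.

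The final string $P$ has $Z$ at the non-root sites with one outgoing edge, and $X$ or $Y$ at those with none or two. Let $N_e$ count the edges at or beyond the edge $e$. A tree with $n$ edges has $n!/\prod_eN_e$ admissible orders. If $j$ of its edges are vertical, the part of $\mathcal L^nA$ of order $\epsilon^j$ therefore contains $P$ with a coefficient of modulus at least
$$
\tfrac12\,\epsilon^j\,n!\prod_e(2N_e)^{-1}.\tag{14}
$$

We use the following trees. The comb $\Gamma_0$ is a horizontal segment of $L_0=(2R+2)(m_0+1)$ sites, rooted at its left end $(0,0)$. It carries $m_0$ upward edges, the *teeth*, at the columns $(2R+2)i$, $i=1,\dots,m_0$. It fits into a rectangle of $L_0\times L_0'$ sites, with $L_0'=2$.

To form $\Gamma_{q+1}$, draw the column from $(0,0)$ to $(0,L_q'+1)$. From each of its two ends draw a row reaching the column $L_q+1$. Place four copies of $\Gamma_q$ with their roots in the columns $1,\,L_q+1$ and the rows $1,\,L_q'+2$, and join each root to the site below it. The pieces are disjoint, and $L_{q+1}=2L_q+1$, $L'_{q+1}=2L_q'+2$.

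This step adds $O(2^q)$ vertical and $O(2^qL_0)$ horizontal edges. So $\Gamma_q$ has $4^q$ combs, $O(4^q)$ vertical edges other than teeth, and $O(4^qL_0)$ edges in all. The edges added at step $i$ occur in $4^{q-i-1}$ copies and have $N_e\le C4^iL_0$. Summing over $i$ gives
$$
\sum_e\ln(2N_e)\le C4^qL_0\Big[\ln L_0+\sum_{i\ge0}2^{-i}(i+\ln L_0)\Big]\le C4^qL_0\ln L_0 .\tag{15}
$$
Deleting leaves can only decrease this sum.

Given $\tau\ge2$ and $m\ge1$, take $R=\lceil2\tau\rceil$, $m_0=\min(m,\lceil\tau\rceil)$ and the least $q$ with $4^qm_0\ge m$. Delete teeth until exactly $m$ remain. The number $j$ of vertical edges satisfies $m\le j\le m+Cm/\tau$, and $j=m$ if $m\le\tau$. Write $A(\tau)=e^{(\tau-1)\mathcal L}e^{\mathcal L}A$ and let $e^{\mathcal L}$ grow this tree. By (14) and (15), this costs a factor no smaller than $\epsilon^je^{-Cm\tau\ln\tau}$.

Within horizontal distance $R$ of a tooth, the string $P$ reads $Z\cdots Z\sigma Z\cdots Z$ on the lower row and $1\cdots1\sigma'1\cdots1$ on the upper row, where $\sigma,\sigma'\in\{X,Y\}$. On each row it anticommutes with exactly one term of each family, and these terms touch the tooth. In $e^{(\tau-1)\mathcal L}$ keep only the horizontal terms inside these disjoint windows. They form $4m$ mutually commuting restricted families, and (11) applies to each. Hence there is a string $Q$ with
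$$
|A_j(\tau)_Q|\ge\exp\big(m\tau^2-Cm\tau\ln\tau\big).\tag{16}
$$
For $m\le\tau$ we have $j=m$ and $\ell(Q)\le Cm\tau$.

We now relate string coefficients to the equilibrium state. The first inequality holds for $\beta<\infty$, for every $B$ with $\|B\|_{10}<\infty$ and every string $Q$:
$$
|B_Q|\le\|B\|_{10}^{1-\theta}\,\|B\Psi\|^{\theta},\qquad\theta=\frac1{2+8\beta}.\tag{17}
$$
As in the variance estimates of Ref. [11], the idea is to compare the state with its images under local unitaries. On a torus with Gibbs matrix $\rho$, take a string $P$ on $n$ sites and consider the Hilbert–Schmidt norm of $B\,e^{-zH}Pe^{zH}\rho^{1/2}$. On the line $\operatorname{Re}z=\beta/2$ it equals $\langle B^\dagger B\rangle^{1/2}$. On the line $\operatorname{Re}z=-\frac18$ it is at most $2^n\|B\|$, by (6). The three-lines theorem, followed by the thermodynamic limit and approximation by local operators, gives
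$$
\|PBP\Psi\|=\|BP\Psi\|\le2^n\|B\|^{1-2\theta}\|B\Psi\|^{2\theta}.\tag{18}
$$

For a finite set $E\supset\operatorname{supp}Q$, let $\Pi_EB$ retain those strings of $B$ that agree with $Q$ on $\operatorname{supp}Q$ and are nontrivial at all other sites of $E$. Inclusion–exclusion gives the absolutely convergent sum
$$
B_QQ=\sum_E(-1)^{|E\setminus\operatorname{supp}Q|}\,\Pi_EB .
$$
The map $\Pi_E$ is a combination of conjugations by strings inside $E$, with coefficients of total modulus at most $2^{|E|}$. So (18) bounds $\|\Pi_EB\Psi\|$ by $4^{\ell(E)}\|B\|^{1-2\theta}\|B\Psi\|^{2\theta}$. The same quantity is also at most $e^{-10\ell(E)}\|B\|_{10}$. Take the geometric mean of these two bounds.

A connected set of $\ell$ sites containing the origin is covered by a walk of $2\ell-2$ steps, so at most $32^\ell$ sets $E$ have $\ell(E)=\ell$. Since $\sum_{\ell\ge1}(64e^{-5})^\ell<1$, Eq. (17) follows.

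The second inequality includes zero temperature. In the rotated frame, let $B=\sum b_{EE'}X_EY_{E'}$ have nonnegative coefficients and be supported in a rectangle $\Delta$. Then, for all $0\le\beta\le\infty$ and with an absolute constant $C_0$,
$$
\|B\Psi\|\ge e^{-C_0|\Delta|}\max b_{EE'} .\tag{19}
$$
To prove it, work on a torus in the basis where each $X$ is diagonal and each $Y$ flips a spin with matrix element $1$. Inequalities between matrices are now meant entrywise. We have $e^{-t\tilde H}\ge0$ for $t\ge0$. Let $\Pi$ project onto $X=+1$ throughout $\Delta$. Since $\Pi X_E=\Pi$, the expansion of $\langle B^\dagger\Pi B\rangle$ has only nonnegative terms. Hence
$$
\langle B^\dagger B\rangle\ge\langle B^\dagger\Pi B\rangle\ge b_{EE'}^2\,\langle Y_{E'}\Pi Y_{E'}\rangle .
$$
The last average is the probability of one spin configuration in $\Delta$, which we must bound from below.

Let $h$ be the term $YY$ on a horizontal bond. Let $H'$ be $\tilde H$ without the six diagonal terms that anticommute with $h$. These have total norm at most $\frac32$, so Trotter's formula gives
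$$
e^{-3t/2}e^{-tH'}\le e^{-t\tilde H}\le e^{3t/2}e^{-tH'} .
$$
As $H'$ commutes with $h$, this implies $he^{-\beta\tilde H}h\le e^{3\beta}e^{-\beta\tilde H}$, which suffices for $\beta\le2$. For $\beta>2$, note that $e^{-H'}$ is $e^{h/4}$ times a nonnegative matrix, and that $he^{h/4}\le\coth(\frac14)\,e^{h/4}$. Thus $he^{-\tilde H}\le Ce^{-\tilde H}$, and so $h\rho^{1/2}\le C\rho^{1/2}$.

In both cases, flipping a horizontal pair changes the probability of a configuration by at most an absolute factor. Any configuration in $\Delta$ can be turned into any other by at most $|\Delta|$ such flips, working along each row from left to right. All $2^{|\Delta|}$ probabilities are therefore comparable within a factor $C^{|\Delta|}$. This proves (19).

The third inequality provides the wave-vector resolution. Let $B=F(\mathcal L)A$, where $F$ is a polynomial or the Fourier transform of an integrable function with compact support, and suppose that $\|B\|_{10}\le M$. Put $g(\omega)=\omega(1-e^{-\beta\omega})$ for $\beta>0$, and $g(\omega)=\omega^2$ for $\beta=0$. Define the positive measure
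$$
\mu(K)=\int_{K\times(0,\infty)}\big(|F(\omega)|^2+|F(-\omega)|^2\big)\,g(\omega)\,dS .\tag{20}
$$
There are constants $c,\alpha>0$, depending only on $K$, such that
$$
\mu(K)\ge cM^2\big(\mu(\mathbb T^2)/M^2\big)^{\alpha}.\tag{21}
$$
Indeed, let $B^{(\mathbf r)}$ be the translate of $B$. By evenness in $\mathbf k$ and detailed balance, the Fourier coefficients of $\mu$ are $\langle[B^\dagger,\mathcal LB^{(\mathbf r)}]\rangle$ for $\beta>0$, and $\langle(\mathcal LB)^\dagger\mathcal LB^{(\mathbf r)}\rangle$ for $\beta=0$. In both cases only overlapping strings contribute. Since $\|\mathcal LB\|_9\le CM$, the coefficients are at most $CM^2e^{-9(|r_1|+|r_2|)}$.

Hence $\mu$ has a nonnegative density that is analytic and bounded by $CM^2$ for $|\operatorname{Im}k_{1,2}|\le1$. Let $\xi M^2$ be its maximum on a fixed closed box inside $K$. The bound on its gradient gives $\mu(K)\ge c\xi^3M^2$. The two-constants theorem, applied to each variable in turn, bounds the density on all of $\mathbb T^2$ by $CM^2\xi^{c}$. Eliminating $\xi$ gives (21). Below we use only that $g\le1+\omega^2$, and that $g\ge c$ for $\omega\ge1$.

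We can now prove (a). Write $\Omega=x\sqrt\Lambda$, so that
$$
\Phi(\Omega)=\Lambda\varphi(x),\qquad\varphi(x)=\min_m\Big(2m+\frac{x^2}{2m}\Big).
$$
The function $\varphi$ is continuous and increasing, with $\varphi(0)=2$. As $W$ is monotone, it suffices to show that $W(\Omega_0)=O(\epsilon^2)$, and that $-\Lambda^{-1}\ln W(x\sqrt\Lambda)\to\varphi(x)$ for each fixed $x>0$.

For the first claim, let $\mathsf P$ be the spectral projection onto $\omega\ge\Omega_0$. Any local $B$ satisfies
$$
\|\mathsf PB\Psi\|\le\Omega_0^{-1}\big(\|\mathsf P\mathcal L_0B\Psi\|+\epsilon\|\mathcal VB\|\big).
$$
Iterate this inequality, using $\|\mathcal L_0^nA\|\le2^n$ and $\|\mathcal V\mathcal L_0^nA\|\le2(n+1)2^n$. The result is $W(\Omega_0)^{1/2}\le2\epsilon\,\Omega_0/(\Omega_0-2)^2$.

For the second claim, put $w=\Lambda^{-1/4}$ and $t_0=\Lambda^{7/8}$, and form the wave packet
$$
B^\nu=\frac w{\sqrt{2\pi}}\int_{-t_0}^{t_0}e^{-w^2t^2/2-i\nu t}A(it)\,dt=F_\nu(\mathcal L)A .
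$$
The filter satisfies $|F_\nu|\le1$ and
$$
\big|F_\nu(\omega)-e^{-(\omega-\nu)^2/2w^2}\big|\le e^{-\Lambda^{5/4}/2}.\tag{22}
$$
Let $B_j^\nu$ be the same integral with $A_j$ in place of $A$, extended over all real $t$. For $j\ge1$, shift the contour to $\operatorname{Re}z=\nu/(2j+w^2)$. Then (12) gives, for all real $\nu$,
$$
\|B_j^\nu\|_{10}\le\exp\Big[-\frac{\nu^2}{4j+2w^2}+C_j\big(|\nu|+\sqrt\Lambda\big)\Big].\tag{23}
$$

Let $\nu=y\sqrt\Lambda$, with $y$ in a compact subset of $(0,\infty)$. For $j=0$, a shift to $\operatorname{Re}z=\Lambda^{3/4}$ gives a bound $e^{-c\Lambda^{5/4}}$. In each fixed order, the times $|t|>t_0$ contribute at most the same amount. For $|t|\le t_0$, Eq. (12) bounds the sum of all orders above a fixed $j_0$ by $e^{-(j_0+1)\Lambda+o(\Lambda)}$. Taking $j_0$ large, we conclude that
$$
\Big\|B^\nu-\sum_{j=1}^{j_0}\epsilon^jB_j^\nu\Big\|_{10}\le e^{-j_0\Lambda},\qquad \|B^\nu\|_{10}\le e^{-\Lambda\varphi(y)/2+o(\Lambda)} .\tag{24}
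$$
By (22) and (24), the interval $|\omega-\nu|\le w$ carries weight at most $e^{-\Lambda\varphi(y)+o(\Lambda)}$. Cover $[x\sqrt\Lambda,x'\sqrt\Lambda]$ by $O(\Lambda^{3/4})$ such intervals, and use (13) beyond a large fixed $x'$. This gives $W(x\sqrt\Lambda)\le e^{-\Lambda\varphi(x)+o(\Lambda)}$.

For the lower bound, take $y>x$ such that the minimum in $\varphi(y)$ is attained at a single $m$, and put $\tau=y\sqrt\Lambda/2m$. Let $\Delta$ be the rectangle $|r_1|\le\Lambda^{3/4}$, $|r_2|\le m$. It contains the string $Q$ of (16). Up to an overall phase, the part of $A_m(\tau)$ supported in $\Delta$ has nonnegative coefficients, so (19) applies to it.

No string of $A_m$ leaves the rows $|r_2|\le m$. The remaining strings therefore have $\ell>\Lambda^{3/4}$. By (12), their sum has norm at most $\exp(m\tau^2+C_m\tau-\kappa\Lambda^{3/4})$. For a fixed $\kappa>2C_0(2m+1)$, this is negligible compared with the bound from (16) and (19). Hence
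$$
\|A_m(\tau)\Psi\|\ge e^{m\tau^2-o(\Lambda)} .\tag{25}
$$

A contour shift to $\operatorname{Re}z=\tau$ and Fourier inversion give
$$
\int e^{\tau\nu}B_m^\nu\,d\nu=\sqrt{2\pi}\,w\,e^{w^2\tau^2/2}A_m(\tau).
$$
For each fixed $\delta>0$, Eq. (23) shows that the range $|\nu-y\sqrt\Lambda|>\delta\sqrt\Lambda$ contributes at most $e^{m\tau^2-c_\delta\Lambda}$. By (25), there is then some $\nu=(y+o(1))\sqrt\Lambda$ with
$$
\epsilon^m\|B_m^\nu\Psi\|\ge e^{-\Lambda\varphi(y)/2-o(\Lambda)} .
$$
The minimizer $m$ is unique, so by (23) and (24) the other orders are smaller by a positive power of $\epsilon$. The same lower bound therefore holds for $\|B^\nu\Psi\|$.

By (22), $F_\nu$ is $O(e^{-\Lambda^{5/4}/2})$ outside the interval $I=[\nu-\Lambda^{3/8},\nu+\Lambda^{3/8}]$. For $F=F_\nu$ we thus have
$$
\mu(\mathbb T^2)\ge e^{-\Lambda\varphi(y)-o(\Lambda)},\qquad\mu(K)\le C_y\Lambda\,S(K\times I)+Ce^{-\Lambda^{5/4}} .
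$$
Inserting the first of these and (24) into (21) gives
$$
W(x\sqrt\Lambda)\ge S(K\times I)\ge e^{-\Lambda\varphi(y)-o(\Lambda)} .
$$
Letting $y$ decrease to $x$ completes the proof of (a).

We turn to (b). Since $\varphi(x)/2x\to1$ as $x\to\infty$, it remains to compare $-\ln W$ with $2\Omega\sqrt\Lambda$ for large $x$. Equation (13) gives the upper bound on $W$ and the lower bound on $\gamma$, for all $\beta\le\infty$.

For the opposite bounds, let $\beta<\infty$, fix $0<\delta\le\frac14$, and put $\tau=\sqrt\Lambda$ and $\eta=\Lambda^{-1/2}\ln\Lambda$. For any $m\ge1$, take $j$ and $Q$ from (16) and expand
$$
\epsilon^j|A_j(u\tau)_Q|=\sum_na_nu^n\qquad(u>0).
$$
All $a_n$ are nonnegative. By (16), $\sum_na_n\ge e^{-Cm\Lambda\eta}$. By (12),
$$
\sum_na_nu^n\le e^{m\Lambda(u^2-1)+Cm\tau}\qquad(\tfrac12\le u^2\le\tfrac32).
$$
Taking $u^2=1\pm\delta$ shows that the terms with $|n/(2m\Lambda)-1|>\delta$ sum to at most $2e^{-m\Lambda\delta^2/3+Cm\tau}$. For small $\epsilon$, uniformly in $m$, there is therefore an $n$ with $|n/(2m\Lambda)-1|\le\delta$ and $a_n\ge e^{-C\eta n}$.

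For $B=\mathcal L^nA$, positivity and Cauchy's estimate on the circle $|z|=\tau_-$ now give
$$
n!\,\tau^{-n}e^{-C\eta n}\le|B_Q|\le\|B\|_{10}\le n!\,\tau^{-n}e^{C\eta n}.
$$
By (17), $\|B\Psi\|$ obeys a lower bound of the same form. Apply (21) with $F=\omega^n$, using
$$
\mu(\mathbb T^2)\ge c\big(\|B\Psi\|^2-1\big),\qquad\mu(K)\le C\Big(1+\int_{K\times(0,\infty)}\omega^{2n+2}dS\Big).
$$
The additive constants are negligible because $n\ge\Lambda$. With $p=n+1$ we obtain
$$
\int_{K\times(0,\infty)}\omega^{2p}\,dS\ge\Big(\frac p{e\tau}\Big)^{2p}e^{-C\eta p}.\tag{26}
$$

For $0<a<\gamma$, the left side of (26) is at most a $p$-independent constant times $(2p/ea)^{2p}$. Letting $m\to\infty$ at $\delta=\frac14$ gives $a\le2\tau e^{C\eta}$, which proves (5).

To obtain the bound at each frequency, let $I=[(1-\delta)p/\tau_-,\,(1+\delta)p/\tau_-]$. For positive $\omega$ outside $I$,
$$
\omega^{2p}e^{-2\tau_-\omega}\le\Big(\frac{p}{e\tau_-}\Big)^{2p}e^{-\delta^2p/2}.
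$$
By (13), these frequencies supply less than half of the right side of (26) when $\epsilon$ is small. Hence
$$
S(K\times I)\ge e^{-2p(1+\delta)-C\eta p}.
$$
For $x\ge1/\delta$, choose $m=\lceil(1+4\delta)x/2\rceil$. Then $I\subset[\Omega,\infty)$ and $p\le(1+C\delta)\Omega\sqrt\Lambda$. Thus $-\ln W(\Omega)\le2\Omega\sqrt\Lambda\,(1+C\delta+C\eta)$. As $\delta$ is arbitrary, (b) follows.

Finally, for (c), fix $\epsilon$ and let the constants depend on it. Take $R=m_0=1$, and prune the smallest sufficiently large $\Gamma_q$ to exactly $n$ edges. Equations (14) and (15) show that $\mathcal L^nA$ has a coefficient of modulus at least $c^nn!$, while (6) gives $\|\mathcal L^nA\|_{10}\le C^nn!$. As above, (17) and (21) yield
$$
\int_{K\times(0,\infty)}\omega^{2p}dS\ge(c_1p)^{2p}
$$
for some $c_1>0$ and all large $p$. The frequencies below $c_1p/2$ supply less than half of this. Since $\int\omega^{4p}dS\le(Cp)^{4p}$, the Cauchy–Schwarz inequality gives $W(c_1p/2)\ge\frac14(c_1/C)^{4p}$. Monotonicity of $W$ completes the proof of the theorem.

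Let us discuss the result, restoring $J$. In an isolated chain, $s^z$ remains bilinear in fermions, which is why its spectrum has an edge. An interchain flip is not bilinear. It leaves a transverse spin on each of two chains, and each such spin has a Gaussian spectrum. A process with $m$ flips costs $(J_\perp/J)^{2m}$ and has frequency variance $mJ^2$. This is the content of (3).

The $m$-th Gaussian dominates in the range
$$
2J\sqrt{m(m-1)\Lambda}<\Omega<2J\sqrt{m(m+1)\Lambda},
$$
so the limiting logarithmic line shape has a kink at each end point. The successive Gaussians have a common tangent, which is the exponential tail with frequency scale
$$
\omega_0=\gamma^{-1}\simeq\frac{J}{2\sqrt{\ln(J/J_\perp)}} .
$$
The one-dimensional cutoff is therefore restored extremely slowly as $J_\perp\to0$. To leading order, neither the temperature nor the wave-vector window enters.

To summarize, we have found the exact leading asymptotics of the $zz$ spectral weight above the two-fermion continuum of weakly coupled spin-½ isotropic $XY$ chains. The mean-field formula of Ref. [2] gives zero weight beyond $2\sqrt{J^2+J_\perp^2}$. That edge is absent for every $J_\perp>0$ at nonzero temperature, and for small $J_\perp$ in the ground state.

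Several limitations should be kept in mind. Equation (4) is a statement about logarithms, and our error terms decay only as inverse powers of $\Lambda$, so it should not be used quantitatively at $J_\perp/J=0.1$. It concerns open windows of wave vectors. Some such restriction is necessary, since the weight at $\mathbf k=0$ and $\omega\ne0$ vanishes by conservation of the total $s^z$. It does not test the modes found in Ref. [2] inside the continuum. At zero temperature, the limit $\Omega\to\infty$ at fixed $J_\perp$ is covered only by the upper bound, because (17) is unavailable and (19) loses a factor exponential in the area. A matching lower bound in that limit remains open.

---

[1] Th. Niemeijer, Physica **36**, 377 (1967); S. Katsura, T. Horiguchi and M. Suzuki, Physica **46**, 67 (1970).

[2] O. Derzhko and T. Krokhmalskii, arXiv:cond-mat/0307122.

[3] D. A. Abanin, W. De Roeck and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015).

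[4] D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi and E. Altman, Phys. Rev. X **9**, 041017 (2019).

[5] G. Bouch, arXiv:1011.1875. For trees of every size, see H. Tasaki, arXiv:2412.16912.

[6] X. Cao, arXiv:2012.06544.

[7] N. Shiraishi and H. Tasaki, arXiv:2412.18504, Appendix A.

[8] R. P. Stanley, J. Amer. Math. Soc. **1**, 919 (1988).

[9] A. Sur, D. Jasnow and I. J. Lowe, Phys. Rev. B **12**, 3845 (1975); U. Brandt and K. Jacoby, Z. Phys. B **25**, 181 (1976).

[10] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); G. Gallavotti, Stud. Appl. Math. **50**, 89 (1971).

[11] A. Anshu, S. Arunachalam, T. Kuwahara and M. Soleimanifar, Nature Phys. **17**, 931 (2021).
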